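\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
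\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Catanese's problem for nilmanifolds]{Catanese's problem for fibred complex structures\\ on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold homotopy equivalent to a nilmanifold. Suppose that $X$ is built from K\"ahler manifolds and complex surfaces by iterated meromorphic fibrations, with arbitrary singular fibres. We prove that if $X$ has non-negative Kodaira dimension, then it is a nilmanifold with a left-invariant complex structure. For this class, this answers in every dimension a question of Catanese on tori, together with its extension to nilmanifolds. With no assumption on the canonical bundle, we show that if $X$ has algebraic dimension at least $\dim X-2$, then it is an iterated smooth family of complex tori, uniformized by $\C^n$. As a consequence, some six-dimensional nilmanifolds carry no complex structure with a non-constant meromorphic function.
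\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{complex nilmanifold} is the quotient $\Gamma\backslash G$ of a simply connected nilpotent Lie group by a lattice, with a complex structure induced by a left-invariant one on $G$. These manifolds are now well understood. Their canonical bundle is trivial \cite{BDV09} and their universal cover is $\C^n$ \cite{HRSTW26}. Hasegawa, Sillari and Tomassini \cite{HST26} have shown that the Lie algebra computes their Dolbeault cohomology, and hence that left-invariance survives small deformations. Their moduli spaces are studied in \cite{Weh26}.

All these results assume left-invariance, so one would like to recognize it from intrinsic data. Topology alone is not enough. Blanchard \cite{Bla53} and Sommese \cite{Som75} found complex structures on the real six-torus that are not translation-invariant. Their examples have Kodaira dimension $\kappa=-\infty$, and Catanese asked whether a compact complex manifold with trivial canonical bundle and the topology of a torus must be a complex torus \cite{Cat04,COP10}. We consider the following extension of his question. We call a compact complex manifold a \emph{homotopy nilmanifold} if it is homotopy equivalent to a nilmanifold.

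\begin{problem*}
Is every homotopy nilmanifold $X$ with $\kappa(X)\ge0$ biholomorphic to a complex nilmanifold?
\end{problem*}

The answer is positive for K\"ahler manifolds \cite{Has89,Cat04}. Catanese, Oguiso and Peternell \cite{COP10} gave a positive answer for threefolds that are homotopy equivalent to a torus, have trivial canonical bundle, and satisfy a further condition such as carrying a non-constant meromorphic function. Iterated principal holomorphic torus bundles are known to be complex nilmanifolds, see \cite{Rol09,Weh26}. Complex structures compatible with a flat metric on a torus are studied in \cite{WYZ26}.

Many non-K\"ahler manifolds are constructed as fibrations with K\"ahler base and fibres. Examples are the Calabi--Eckmann and Blanchard manifolds, twistor spaces of hyperk\"ahler manifolds, and the recent complex structures on $S^6$ \cite{AC26,Via26}. The last examples show how strongly singular fibres can affect the topology. We solve the Problem for all manifolds obtained by iterating such fibrations.

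\begin{definition}\label{def:tower}
A compact irreducible complex space is \emph{elementary} if it lies in Fujiki's class $\CC$ or has dimension at most two. A \emph{K\"ahler tower} for a compact complex manifold $X$ is a chain of surjective holomorphic maps of compact connected complex manifolds
\[
X_k\longrightarrow X_{k-1}\longrightarrow\cdots\longrightarrow X_0,\qquad k\ge0,
\]
such that $X_k$ is bimeromorphic to $X$, the manifold $X_0$ lies in $\CC$, and the components of the general fibre of each map are elementary. The tower is \emph{thin} if all these fibres have dimension at most two.
\end{definition}

No condition is placed on the singular fibres, and the maps need not be K\"ahler morphisms.

\begin{theorem}\label{thm:main}
Let $X$ be a compact complex manifold of dimension $n$ that is homotopy equivalent to a nilmanifold $\Gamma\backslash G$ and admits a K\"ahler tower.
\begin{enumerate}[label=\textup{(\roman*)}]
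\item If $\kappa(X)\ge0$, then $X$ is biholomorphic to $(\Gamma\backslash G,J)$ for a left-invariant complex structure $J$.
\item If the tower is thin, then, whatever the value of $\kappa(X)$, there are holomorphic submersions
\[
X=B_r\longrightarrow B_{r-1}\longrightarrow\cdots\longrightarrow B_0=\{\mathrm{pt}\}
\]
all of whose fibres are complex tori. Moreover, $X$ is diffeomorphic to $\Gamma\backslash G$ and its universal cover is biholomorphic to $\C^n$.
\end{enumerate}
\end{theorem}

The proof has a geometric part and a cohomological part. The geometric part shows that a meromorphic fibration by tori on a homotopy nilmanifold is in fact a holomorphic submersion $X\to B$ onto another homotopy nilmanifold (Theorem~\ref{thm:smooth}). A degree argument shows that the lattice of the general fibre injects into $\Gamma$. The maximum principle then prevents the periods from degenerating, and yields a bimeromorphic model without singular fibres (Proposition~\ref{prop:model}). Since $X$ is aspherical, the map to this model contracts no divisor. Hartogs' theorem therefore carries the fibrewise translations back to $X$.

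The cohomological part treats a smooth family of tori $X\to B$ over a complex nilmanifold. If $\kappa(X)\ge0$, unipotence of the monodromy makes the Hodge line bundle trivial. We then apply the theorem of \cite{HST26} twice. In degree zero it shows that the period map is homogeneous. In degree one it provides a diffeomorphism that makes the complex structure left-invariant (Theorem~\ref{thm:invariant}). To conclude by induction, we extract a fibration by tori from the K\"ahler tower (Proposition~\ref{prop:find}).

The algebraic reduction is a thin tower whenever $a(X)\ge n-2$, so both parts of Theorem~\ref{thm:main} apply in that case. In dimension three they apply as soon as $X$ has a dominant meromorphic map onto a curve or a surface. This also gives a non-existence result.

\begin{theorem}[see Corollary~\ref{cor:none}]\label{thm:intro:none}
Let $M$ be a nilmanifold with Lie algebra
\[
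(0,0,12,13,14,34+52)\qquad\text{or}\qquad(0,0,12,13,14+23,34+52).
\]
No compact complex threefold homotopy equivalent to $M$ has a non-constant meromorphic function or a dominant meromorphic map onto a surface.
\end{theorem}

We do not solve the Problem in full. Our method needs a fibration to start from, and the Problem remains open for manifolds without a K\"ahler tower, already for the six-torus. Section~\ref{sec:sharp} shows that the other two hypotheses of Theorem~\ref{thm:main}(i) cannot be replaced by their cohomological versions.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Nilmanifolds}
We use the results of Malcev, see \cite[Chapter~II]{Rag72}. A finitely generated torsion-free nilpotent group $\Gamma$ is a lattice in a unique simply connected nilpotent Lie group $G$, and its Hirsch length $h(\Gamma)$ equals $\dim G$. The \emph{isolator} $\Lambda$ of a normal subgroup $\Lambda_0$ consists of the elements having a positive power in $\Lambda_0$. It is normal and contains $\Lambda_0$ with finite index. It is a lattice in a connected normal subgroup $V\subset G$, and the torsion-free group $\Gamma/\Lambda$ is a lattice in $Q=G/V$. This gives a smooth fibre bundle of orientable aspherical manifolds
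\begin{equation}\label{eq:bundle}
\Lambda\backslash V\longrightarrow M=\Gamma\backslash G\longrightarrow M'=(\Gamma/\Lambda)\backslash Q .
\end{equation}
A finitely generated nilpotent group with $b_1\le1$ has Hirsch length at most one.

\subsection{Invariant Dolbeault cohomology}
Let $B$ be a complex nilmanifold with Lie group $Q$, and write $\q_\C=\q^{1,0}\oplus\q^{0,1}$. The algebra $\q^{0,1}$ acts on $C^\infty(B)=C^\infty(B,\C)$ by left-invariant vector fields. We write $C^\bullet(\q^{0,1},-)$ for the Chevalley--Eilenberg complex and $\dbar$ for its differential. Thus $C^\bullet(\q^{0,1},C^\infty(B))$ is the Dolbeault complex $A^{0,\bullet}(B)$.

\begin{fact}[{\cite[Theorem~1.1]{HST26}}]\label{fact:HST}
On a complex nilmanifold, the left-invariant forms constitute a quasi-isomorphic subcomplex of the Dolbeault complex.
\end{fact}

\begin{lemma}\label{lemma:coeff}
Let $E$ be a finite-dimensional module on which $\q^{0,1}$ acts by nilpotent operators. Then the inclusion of constant cochains
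\[
C^\bullet(\q^{0,1},E)\longrightarrow C^\bullet\big(\q^{0,1},C^\infty(B)\otimes E\big)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The case $E=\C$ is Fact~\ref{fact:HST} in bidegrees $(0,\bullet)$. By Engel's theorem, $E$ has a filtration with trivial quotients, and the five lemma applies.
\end{proof}

\subsection{Fibrations}
Manifolds are connected. A \emph{fibration} is a surjective holomorphic map with connected fibres between compact complex manifolds. A \emph{meromorphic fibration} on $X$ consists of a modification $p\colon W\to X$, with $W$ smooth, and a fibration $f\colon W\to S$. Then $\pi_1(W)=\pi_1(X)$. A property holds for the \emph{general} fibre if it holds over the complement of a set of measure zero. A \emph{smooth family of tori} is a submersive fibration all of whose fibres are complex tori.

We use Hironaka's theorems on resolution and flattening \cite{Hir75}, the algebraic reduction and the Iitaka fibration \cite{Uen75}, and the classification of surfaces \cite{BHPV04}. The class $\CC$ consists of the spaces bimeromorphic to compact K\"ahler manifolds. It is closed under products, subvarieties and generically finite covers, see \cite{Fuj83a}. Hence subvarieties and generically finite covers of elementary spaces are elementary.

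\begin{fact}[{\cite[Theorem~24]{Kaw81}}, see also \cite{Wan21}]\label{fact:Kaw}
The Albanese map of a compact K\"ahler manifold of Kodaira dimension zero is surjective and has connected fibres.
\end{fact}

\section{Bimeromorphic geometry of homotopy nilmanifolds}\label{sec:top}

From now on, $X$ is a compact complex $n$-fold homotopy equivalent to $M=\Gamma\backslash G$. We first show that the fibres of a fibration carry a large part of $\Gamma$.

\begin{lemma}\label{lemma:pi1}
Let $f\colon W\to S$ be a meromorphic fibration on $X$, with smooth fibre $F$ of dimension $d$. The image $\Lambda_0$ of $\pi_1(F)$ in $\Gamma$ is normal. Its isolator $\Lambda$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\pi_1(W)\to\Gamma/\Lambda$ factors through $\pi_1(S)$.
\item We have $h(\Lambda)\ge2d$.
\item If $h(\Lambda)=2d$, then $\Lambda_0=\Lambda$.
\end{enumerate}
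\end{lemma}

\begin{proof}
Let $S^0$ be the set of regular values and $W^0=f^{-1}(S^0)$. Since $\pi_1(W^0)\to\Gamma$ is onto, the homotopy sequence of $W^0\to S^0$ shows that $\Lambda_0$ is normal. It also gives a map $\pi_1(S^0)\to\Gamma/\Lambda$.

The kernel of $\pi_1(S^0)\to\pi_1(S)$ is normally generated by meridians of the divisorial components $\Delta$ of $S\setminus S^0$. Take a small holomorphic disc in $W$ that meets $W^0$ and is centred over a general point of $\Delta$. Its boundary is trivial in $\Gamma$ and projects to a positive power of the meridian. As $\Gamma/\Lambda$ is torsion-free, the meridian has trivial image. This proves (a).

The composite $W\to X\simeq M$ has degree $\pm1$. By (a), its projection to the base $M'$ of \eqref{eq:bundle} is homotopic to a composite $W\to S\to M'$. By homotopy lifting, $W\to M$ is homotopic to a composite
\[
W\longrightarrow P\coloneqq S\times_{M'}M\longrightarrow M,
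\]
where the first map lies over $S$. The closed orientable manifold $P$ has dimension $2n-2d+h(\Lambda)$, and $H_{2n}(P)\ne0$. This proves (b).

If $h(\Lambda)=2d$, then $W\to P$ has degree $\pm1$. Computing this degree over a small ball in $S^0$, we see that $F\to\Lambda\backslash V$ has degree $\pm1$. It is therefore surjective on fundamental groups, which proves (c).
\end{proof}

The next lemma adapts the usual comparison of a minimal model with another model.

\begin{lemma}\label{lemma:minimal}
Let $\psi\colon X\dashrightarrow Y$ be a bimeromorphic map to a compact complex manifold. There are proper analytic subsets $Z\subset X$ and $Z'\subset Y$, with $\operatorname{codim}Z\ge2$, such that $\psi$ restricts to a biholomorphism $X\setminus Z\to Y\setminus Z'$.
\end{lemma}

\begin{proof}
Choose a composition $q\colon W\to Y$ of blow-ups with smooth centres such that $p=\psi^{-1}\circ q$ is holomorphic. Let $R_p$ and $R_q$ be the Jacobian divisors, whose supports are the exceptional sets. The divisor
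\[
D=R_p-R_q-q^*q_*R_p
\]
is $q$-exceptional, and it is linearly equivalent to $q^*(K_Y-q_*R_p)-p^*K_X$. Since $\pi_2(X)=0$, it has degree zero on every rational curve contracted by $q$.

We claim that this forces $D=0$. Write $D$ as the sum of a divisor $D'$ pulled back from the previous stage and a multiple of the last exceptional divisor. Intersecting with a line in a fibre of the last blow-up shows that this multiple is zero. Every rational curve lifts through a blow-up with smooth centre, because projective bundles over $\PP^1$ have sections. Hence $D'$ has the same property as $D$, and the claim follows by induction.

Thus $R_p\ge R_q$, and we may take $Z=p(\operatorname{supp}R_p)$ and $Z'=q(\operatorname{supp}R_p)$.
\end{proof}

The following known case starts our induction.

\begin{lemma}[\cite{Has89,Cat04}]\label{lemma:C}
If $X$ lies in $\CC$, then $X$ is a complex torus.
\end{lemma}

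\begin{proof}
Manifolds in $\CC$ are formal \cite{DGMS75}, and a formal nilmanifold is a torus \cite{Has89}. The Albanese map of $X$ is then a homotopy equivalence. It has degree one, so it is a modification. Its Jacobian has no zeros by Lemma~\ref{lemma:minimal}.
\end{proof}

\section{Smoothness of torus fibrations}\label{sec:smooth}

The aim of this section is the following result.

\begin{theorem}\label{thm:smooth}
Let $f\colon W\to S$ be a meromorphic fibration on $X$ whose general fibre is bimeromorphic to a complex torus of dimension $d$. Let $\Lambda$ be as in Lemma~\ref{lemma:pi1}. Then $\Lambda\cong\Z^{2d}$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The action of $\Lambda$ on the universal cover $\wt X$ extends to a free and proper action of $V=\Lambda\otimes\R$ by biholomorphisms. Its orbits are complex submanifolds, and $\gamma(vx)=(\gamma v\gamma^{-1})(\gamma x)$ for $\gamma\in\Gamma$ and $v\in V$.
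\item The quotient $B=(\Gamma/\Lambda)\backslash(V\backslash\wt X)$ is a compact complex manifold, homotopy equivalent to $M'$ and bimeromorphic to $S$. The projection $X\to B$ is a smooth family of tori.
\end{enumerate}
\end{theorem}

\subsection{A model without singular fibres}
We construct a relative Albanese map. Fujiki's construction \cite{Fuj83b} assumes that the total space lies in $\CC$. Here we assume instead that the relevant lattice survives in the fundamental group.

\begin{proposition}\label{prop:model}
Let $f\colon W\to S$ be a fibration, $\pi_1(W)\to\Pi$ a surjection, and $L\cong\Z^{2e}$ a normal subgroup of $\Pi$. Assume that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the image in $\Pi$ of the fundamental group of a smooth fibre is $L$, and $\pi_1(W)\to\Pi/L$ factors through $\pi_1(S)$;
\item for general $s$, the classes in $\Hom(L,\C)\subset H^1(W_s,\C)$ represented by closed holomorphic forms constitute a subspace $H_s$ of dimension $e$.
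\end{enumerate}
Then there are a smooth modification $S'\to S$, a smooth family of tori $Y\to S'$, and a meromorphic map $W\dashrightarrow Y$ over $S$ given on the general fibre by integration $W_s\to H_s^*/L$.

Moreover, $Y=\Pi\backslash\wt Y$, where $\wt Y$ is a $\Pi$-equivariant holomorphic affine bundle over the $\Pi/L$-cover of $S'$, on which $L$ acts by fibrewise translations. The map $W\dashrightarrow Y$ lifts equivariantly to the $\Pi$-covers.
\end{proposition}

\begin{proof}
Let $\wt W\to\wt S$ be the induced map from the $\Pi$-cover to the $\Pi/L$-cover. We identify a small open set $U\subset\wt S$ with its image in $S$, so that $\wt W_U\to W_U$ is an $L$-cover. A \emph{primitive} of a holomorphic map $\ell\colon U\to\Hom(L,\C)$ is a function $u$ on $\wt W_U$ such that
\begin{equation}\label{eq:primitive}
u(\lambda x)=u(x)+\ell_{f(x)}(\lambda),\qquad\lambda\in L .
\end{equation}

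\textbf{Step 1: the bundle of periods.}
Let $\VV$ be the local system on $S$ with fibre $L\otimes\C$. Each $\ell$ defines a class in $H^1(W_U,\OO)$, which vanishes exactly when $\ell$ has a holomorphic primitive. This gives a map of coherent sheaves
\[
\VV^*\otimes\OO_S\longrightarrow R^1f_*\OO_W .
\]
By Grauert's base change theorem, its kernel $\HH$ is a subbundle with fibres $H_s$ over a dense Zariski open set. In particular, $\HH$ has rank $e$.

Choose a smooth modification $S'\to S$ that flattens $f$ and over which this subbundle extends to a subbundle $\HH'\subset\VV^*\otimes\OO_{S'}$. Let $W'$ be the normalization of the main component of $W\times_SS'$. All fibres of $W'\to S'$ have the same dimension, and they are connected because $S'$ is normal. We use the notation above for $W'\to S'$.

\textbf{Step 2: every local section $\ell$ of $\HH'$ has a holomorphic primitive, locally on $S'$.}
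The pullbacks of local generators of $\HH$ generate $\HH'$ generically. So, on a small ball $U$, there are a non-zero $g\in\OO(U)$ and a meromorphic primitive $u$ of $\ell$ such that $gu$ is holomorphic. By equidimensionality, a local slice through a point of the central fibre gives, after shrinking $U$, an analytic set $\Sigma\subset\wt W'_U$ that is a finite branched cover of $U$. The mean of $u$ over the fibres $\Sigma_s$ is a function in $g^{-1}\OO(U)$. Subtracting it from $u$, we may assume that
\begin{equation}\label{eq:mean}
\sum_{x\in\Sigma_s}u(x)=0\qquad\text{for general }s\in U .
\end{equation}
We show that $u$ is now holomorphic.

Suppose not. Since $W'$ is normal, $u$ has a non-zero polar divisor, which descends to $W'_U$ by \eqref{eq:primitive}. By equidimensionality, it dominates a component of $\{g=0\}$. We work near a general point of this component, where $\{g=0\}=\{t=0\}$ for a coordinate $t$. Let $D_i$ be the components of $\{t=0\}$ in $W'$ along which $u$ has a pole, and write
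\[
\max_i\frac{-\ord_{D_i}u}{\ord_{D_i}t}=\frac ab
\]
with positive integers $a$ and $b$. The function $w=t^au^b$ is holomorphic, and it does not vanish identically on some fibre $\wt W'_{s_1}$ with $t(s_1)=0$. Since $|t|^{a/b}u$ is locally bounded, \eqref{eq:primitive} gives
\[
w(\lambda x)-w(x)=O\big(|t|^{a/b}\big).
\]
Hence $w$ descends to the compact connected fibre $W'_{s_1}$, where it equals a constant $c\ne0$.

Choose a compact set $K\subset\wt W'$ that contains the part of $\Sigma$ over a neighbourhood of $s_1$, and whose interior maps onto a neighbourhood of $W'_{s_1}$. Let $s$ be a general point close to $s_1$, and choose $\tau\in\C$ with $\tau^b=t(s)^a$. On $K\cap\wt W'_s$, the function $(\tau u)^b=w$ is uniformly close to $c$. So each value of $\tau u$ there is close to exactly one $b$-th root of $c$.

Only finitely many $\lambda\in L$ satisfy $\lambda K\cap K\ne\emptyset$, and for these $\tau\ell_s(\lambda)\to0$ as $s\to s_1$. The nearest root is therefore a well-defined locally constant function on $W'_s$. It is constant, since $W'_s$ is connected. Thus all values of $\tau u$ on $\Sigma_s$ are close to the same non-zero number, contradicting \eqref{eq:mean}.

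\textbf{Step 3: the periods do not degenerate.}
Each fibre $W'_s$ is a deformation retract of a neighbourhood, and this neighbourhood contains a general fibre. By (1), its $L$-cover $\wt W'_s$ is therefore connected. Let $\ell$ be a local section of $\HH'$ with $\ell_s$ real, and let $u$ be a holomorphic primitive. Then $\operatorname{Im}u$ descends to $W'_s$, where it is constant by the maximum principle. So $u$ is constant on $\wt W'_s$, and $\ell_s=0$.

We have shown that $\HH'_s\cap\overline{\HH'_s}=0$ for every $s$. Equivalently, $L$ is a lattice in every fibre of the dual bundle $(\HH')^*$.

\textbf{Step 4: the model.}
Two holomorphic primitives of the same $\ell$ differ by a holomorphic function on the base. By Step~2, the holomorphic primitives of sections of $\HH'$ thus form a $\Pi$-equivariant vector bundle $\mathcal F$ on $\wt S'$, with an exact sequence
\[
0\longrightarrow\OO\longrightarrow\mathcal F\longrightarrow\HH'\longrightarrow0 .
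\]
Let $\wt Y=\{\xi\in\mathcal F^*:\xi(1)=1\}$. This is an affine bundle modelled on $(\HH')^*$. By \eqref{eq:primitive} and Step~3, $L$ acts on each fibre as a lattice of translations. Hence $Y=\Pi\backslash\wt Y\to S'$ is a smooth family of tori. Evaluation of primitives is a $\Pi$-equivariant holomorphic map $\wt W'\to\wt Y$, and it has the stated form on the general fibre.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{proof}
The fundamental group of the general fibre is $\Z^{2d}$. By Lemma~\ref{lemma:pi1}, it maps isomorphically onto $\Lambda$. Apply Proposition~\ref{prop:model} with $\Pi=\Gamma$ and $L=\Lambda$. The resulting map $\psi\colon X\dashrightarrow Y$ is the Albanese map on the general fibre, so it is bimeromorphic. By Lemma~\ref{lemma:minimal}, it gives a $\Gamma$-equivariant identification
\[
\wt X\setminus\wt Z=\wt Y\setminus\wt Z',\qquad\operatorname{codim}\wt Z\ge2 .
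\]
The group $V$ acts on $\wt Y$ by fibrewise translations, which are biholomorphisms. By Hartogs' theorem, the real holomorphic vector fields $\xi_v$ generating this action extend to $\wt X$. They commute and satisfy $\gamma_*\xi_v=\xi_{\gamma v\gamma^{-1}}$. In particular, they are $\Lambda$-invariant.

We check that $\xi_v$ is complete on $\wt X$. Let $\wt p$ and $\wt q$ be the projections of the graph of $\wt X\dashrightarrow\wt Y$; both are proper. Since $\wt Z'$ has real codimension at least two, the line $y+\R v$ avoids $\wt Z'$ for almost every $y\in\wt Y$. It is then a complete trajectory in $\wt X$.

Any $x\in\wt X$ is a limit of such points. By properness of $\wt p$, their images in $\wt S'$ lie in a compact set $C$. Their trajectories lie in the closed set $\wt p(\wt q^{-1}(\wt Y_C))$, which is compact modulo $\Lambda$. The trajectory of $x$ stays in the same set by continuity, so it is complete.

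We obtain an action of $V$ on $\wt X$. Its restriction to $\Lambda$ agrees with the deck action on a dense set, hence everywhere. The action is proper because $\Lambda$ is cocompact in $V$. It is free because $V$ has no non-trivial compact subgroup. The tangent spaces to the orbits are complex on a dense set, hence everywhere. This proves (a).

The holomorphic fields $\xi_v^{1,0}$ span a subbundle of rank $d$, so the orbits form a holomorphic foliation. Thus $\wt B=V\backslash\wt X$ is a complex manifold, and it is contractible since $\wt X$ and $V$ are. The group $\Gamma/\Lambda$ acts on $\wt B$ properly and cocompactly, and freely because it is torsion-free. So $B\simeq M'$, and $X\to B$ is a smooth family of tori. The maps $X\to B$ and $Y\to S'$ have the same fibres on $X\setminus Z=Y\setminus Z'$. Hence $B$ is bimeromorphic to $S'$.
\end{proof}

\section{From smooth families to invariant complex structures}\label{sec:invariant}

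In this section, $\pi\colon X\to B$ is a family as in Theorem~\ref{thm:smooth}. We write $\vv$ and $\q$ for the Lie algebras of $V$ and $Q=G/V$. The group $Q$ acts unipotently on $\vv$ through $\Ad$.

\begin{theorem}\label{thm:invariant}
Assume that $\kappa(X)\ge0$. Then $\kappa(B)\ge0$. If moreover $B$ is a complex nilmanifold, then so is $X$.
\end{theorem}

\subsection{The Hodge bundle}
Let $\VV$ be the local system on $B$ with fibre $\vv_\C$. For $x\in\wt X$ over $b\in\wt B$, the kernel $\mathcal U_b$ of the infinitesimal action $\vv_\C\to T^{1,0}_x\wt X$ depends only on $b$. These kernels form a holomorphic subbundle $\mathcal U\subset\VV\otimes\OO_B$ of rank $d$. If $\EE$ denotes the quotient, then $T_{X/B}=\pi^*\EE$ and
\begin{equation}\label{eq:canonical}
K_X=\pi^*\big(K_B\otimes(\det\EE)^{-1}\big).
\end{equation}

\begin{lemma}\label{lemma:hodge}
Assume that $\kappa(X)\ge0$. Then $\kappa(B)\ge0$. If $K_B$ is trivial, then so is $\det\EE$.
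\end{lemma}

\begin{proof}
The local system $\bigwedge^d\VV$ has a filtration with trivial quotients of rank one. The first step of this filtration on which the surjection $\bigwedge^d\VV\otimes\OO_B\to\det\EE$ is non-zero yields a non-zero section $\sigma$ of $\det\EE$. By \eqref{eq:canonical}, some bundle $K_B^m\otimes(\det\EE)^{-m}$ with $m>0$ has a non-zero section $\eta$. Then $\eta\sigma^m$ is a non-zero section of $K_B^m$. If $K_B$ is trivial, this section has no zeros, and neither does $\sigma$.
\end{proof}

\begin{lemma}\label{lemma:lift}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\Gamma/\Lambda$-equivariant diffeomorphism $Q\to\wt B$ lifts to a diffeomorphism $G\to\wt X$ that is equivariant for the left actions of $\Gamma$ and $V$.
\item If $\wt B$ is biholomorphic to $\C^{n-d}$, then $\wt X$ is biholomorphic to $\C^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
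(a) Both $G$ and $\wt X$ are principal $V$-bundles over $Q$. The $V$-equivariant maps between corresponding fibres form an affine bundle over $Q$. The group $\Gamma$ acts on it by conjugation, and $\Lambda$ acts trivially. It descends to an affine bundle over $B$, and a smooth section gives the required lift.

(b) The map $\wt X\to\wt B$ is a holomorphic affine bundle modelled on $\EE$. Over $\C^{n-d}$ it has a section by Cartan's Theorem~B, and $\EE$ is trivial by the Oka--Grauert principle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariant}}

\begin{proof}
The first assertion is part of Lemma~\ref{lemma:hodge}. Let $B$ be a complex nilmanifold. By Malcev rigidity, we may identify $\wt B$ equivariantly with $Q$, carrying a left-invariant complex structure. Since $K_B$ is trivial \cite[Theorem~2.7]{BDV09}, so is $\det\EE$.

\textbf{The period map is homogeneous.}
A trivialization of the line subbundle $(\det\EE)^{-1}\subset\bigwedge^d\VV^*\otimes\OO_B$ is a $\Gamma/\Lambda$-equivariant holomorphic map
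\[
\theta\colon Q\longrightarrow\textstyle\bigwedge^d\vv_\C^*,\qquad\text{with}\quad\mathcal U_q=\{v\in\vv_\C:\iota_v\theta(q)=0\}.
\]
The function $\theta_0(q)=q^{-1}\cdot\theta(q)$ descends to $B$. It satisfies $\bar Z\theta_0+\bar Z\cdot\theta_0=0$ for $\bar Z\in\q^{0,1}$, where the dot denotes the module action. By Lemma~\ref{lemma:coeff} in degree zero, $\theta_0$ is constant and is annihilated by $\q^{0,1}$. Hence
\begin{equation}\label{eq:period}
\mathcal U_q=\Ad(q)\uu
\end{equation}
for a $\q^{0,1}$-stable subspace $\uu\subset\vv_\C$. Put $E=\vv_\C/\uu$. The projection $\vv\to E$ is a real isomorphism.

\textbf{The integrability equation.}
Identify $\wt X$ with $G$ by Lemma~\ref{lemma:lift}(a), and trivialize $TG$ by left translations. The complex structure is then given by subspaces $T^{0,1}_g\subset\g_\C$. They depend only on the image of $g$ in $B$, because $\Gamma$ and $V$ act holomorphically on the left.

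Each $T^{0,1}_g$ projects onto $\q^{0,1}$. The field generated by $v\in\vv$ has value $\Ad(g^{-1})v$ at $g$, so \eqref{eq:period} gives $T^{0,1}_g\cap\vv_\C=\uu$. Let $\mathfrak p\subset\g_\C$ be the preimage of $\q^{0,1}$. Then $\uu$ is an ideal of $\mathfrak p$, and we have an extension of Lie algebras
\[
0\longrightarrow E\longrightarrow\mathfrak p/\uu\longrightarrow\q^{0,1}\longrightarrow0 .
\]
Fix a linear splitting $j$, with cocycle $c(\bar Z,\bar Z')=[j\bar Z,j\bar Z']-j[\bar Z,\bar Z']$. Then $T^{0,1}/\uu$ is the image of $j+\mu$ for a unique
\[
\mu\in C^1\big(\q^{0,1},C^\infty(B)\otimes E\big).
\]
The algebra $\vv$ is abelian and annihilates $C^\infty(B)$. Modulo $\uu$, the bracket of the vector fields $(j+\mu)\bar Z$ and $(j+\mu)\bar Z'$ is therefore
\[
(j+\mu)[\bar Z,\bar Z']+(c+\dbar\mu)(\bar Z,\bar Z').
\]
Integrability gives $\dbar\mu=-c$, which is a constant cochain.

\textbf{The change of coordinates.}
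By Lemma~\ref{lemma:coeff}, the quotient of $C^\bullet(\q^{0,1},C^\infty(B)\otimes E)$ by the constant cochains is acyclic. Hence
\[
\mu=\mu_0+\dbar\varphi,
\]
with $\mu_0$ constant and $\varphi\colon B\to E$ smooth. Regard $\varphi$ as a $\vv$-valued function on $G$, and set
\[
\Psi(g)=g\exp(-\varphi(g)).
\]
This is a diffeomorphism of $G$ commuting with $\Gamma$. In the left trivialization, its differential is
\[
\xi\longmapsto\xi-[\xi,\varphi]-\xi\varphi .
\]
It fixes $\uu$ and sends $j+\mu$ to $j+\mu-\dbar\varphi=j+\mu_0$. Thus $\Psi$ carries the complex structure of $\wt X$ to a left-invariant one, and descends to a biholomorphism from $X$ to a complex nilmanifold.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to find a fibration by tori. We first exclude fibres of general type. The following is a form of the classical principle that such fibres produce meromorphic functions, see \cite[\S12]{Uen75} and \cite{Fuj83a}.

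\begin{lemma}\label{lemma:general}
Let $f\colon W\to Y$ be a fibration whose general fibre has positive dimension and is of general type. Then some meromorphic function on $W$ is not pulled back from $Y$.
\end{lemma}

\begin{proof}
For suitable $m$, the map $W\dashrightarrow\PP(f_*K_W^m)$ is bimeromorphic onto its image. After a modification of $Y$, we may assume that this image $W'$ is flat over $Y$ and lies in a $\PP^N$-bundle. Pairs consisting of a point of $W'$ and a projective frame of the ambient fibre map holomorphically to $\mathrm{Hilb}(\PP^N)\times\PP^N$. The Zariski closure $T$ of the image is an irreducible projective variety stable under $\mathrm{PGL}_{N+1}$.

Every invariant rational function on $T$ defines a meromorphic function on $W'$. By Rosenlicht's theorem \cite{Ros63}, finitely many invariant functions separate the orbits in a dense invariant Zariski open subset of $T$. Suppose that they are all pulled back from $Y$. Then a dense open subset of the general fibre $W'_y$ lies in a single orbit of the linear algebraic group stabilizing $W'_y$. So $W'_y$ is unirational, which is impossible for a variety of general type.
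\end{proof}

\begin{proposition}\label{prop:find}
Assume that $X$ admits a K\"ahler tower and does not lie in $\CC$. Assume also that $\kappa(X)\ge0$ or that the tower is thin. Then there is a meromorphic fibration $W\to S$ on $X$ whose general fibre is bimeromorphic to a complex torus of positive dimension. The base $S$ admits a K\"ahler tower, which is thin if the given one is.
\end{proposition}

\begin{proof}
\textbf{Step 1: adjusting the tower.}
Let $X\dashrightarrow A$ be the algebraic reduction, with $A$ projective. On suitable smooth models, the Stein factorizations of the maps $X\dashrightarrow X_i\times A$ give fibrations
\[
Y_k\longrightarrow Y_{k-1}\longrightarrow\cdots\longrightarrow Y_0 .
\]
The manifold $Y_0$ is generically finite over a subvariety of $X_0\times A$, so it lies in $\CC$. The general fibre of $Y_i\to Y_{i-1}$ is generically finite over a subvariety of a general fibre of $X_i\to X_{i-1}$. So this is again a K\"ahler tower for $X$, thin if the given one is. All meromorphic functions on $X$ now come from $Y_0$.

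As $X\notin\CC$, we have $\dim Y_0<n$. Let $i$ be the largest index with $\dim Y_i<n$. We obtain a modification $p\colon W\to X$ and a fibration $f\colon W\to Y_i$ whose general fibre $F$ is elementary. By Lemma~\ref{lemma:general}, $\kappa(F)<\dim F$.

\textbf{Step 2: $\kappa(F)\ge0$.}
If $\kappa(X)\ge0$, restrict a pluricanonical form of $W$ to $F$. Otherwise the tower is thin, and $\dim F\le2$. Suppose that $\kappa(F)=-\infty$. Then $F$ is uniruled or is a surface with $b_1=1$.

The second case contradicts Lemma~\ref{lemma:pi1}(b). In the first case, $F$ contains a rational curve $C$ with $K_W\cdot C=K_F\cdot C<0$ that does not lie in the Jacobian divisor $R_p$. But $\pi_2(X)=0$ gives $K_W\cdot C=R_p\cdot C\ge0$, a contradiction.

\textbf{Step 3: fibres of Kodaira dimension zero.}
Consider the relative Iitaka fibration, obtained from $W\dashrightarrow\PP(f_*K_W^m)$ for sufficiently divisible $m$. On suitable models it factors $f$ as $W\to S\to Y_i$. The general fibre of $S\to Y_i$ is Moishezon of dimension $\kappa(F)$, so $S$ has a tower of the required kind. The general fibre $F'$ of $W\to S$ is elementary, of dimension $d>0$, with $\kappa(F')=0$. Let $\Lambda$ be the group attached to $W\to S$ by Lemma~\ref{lemma:pi1}, so that $h(\Lambda)\ge2d$.

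Suppose first that $F'\in\CC$. By Fact~\ref{fact:Kaw}, its Albanese map is surjective. Hence $b_1(F')\le2d$, and the cup product $\bigwedge^2H^1(F',\R)\to H^2(F',\R)$ is injective. By a theorem of Sullivan, the second lower central quotient of $\pi_1(F')$ is then finite. So every torsion-free nilpotent quotient of $\pi_1(F')$ is abelian, as observed in \cite{Cam95}. It follows that
\[
2d\le h(\Lambda)\le b_1(F')\le2d .
\]
The Albanese map of $F'$ is therefore generically finite with connected fibres, that is, bimeromorphic. This proves the proposition in this case.

If $F'\notin\CC$, then $F'$ is bimeromorphic to a Kodaira surface. This surface is primary, since a secondary one has $b_1=1$. Its fundamental group is torsion-free nilpotent of Hirsch length four, so it maps isomorphically onto $\Lambda$ by Lemma~\ref{lemma:pi1}. The centre $Z(\Lambda)$ is normal in $\Gamma$, and $\Lambda/Z(\Lambda)\cong\Z^2$ is the fundamental group of the base of the elliptic fibration of $F'$.

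Apply Proposition~\ref{prop:model} with $\Pi=\Gamma/Z(\Lambda)$, $L=\Lambda/Z(\Lambda)$ and $e=1$. We get a map $W\dashrightarrow Y$ that restricts on $F'$ to its elliptic fibration. After resolution, this is a meromorphic fibration on $X$ by elliptic curves. Its base $Y$ is fibred in curves over a modification of $S$, so it has a tower of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $n$. In (ii) we prove the diffeomorphism statement in the form that $\wt X$ is $\Gamma$-equivariantly diffeomorphic to $G$.

If $X\in\CC$, then $X$ is a complex torus by Lemma~\ref{lemma:C}, and both assertions hold. Otherwise, Proposition~\ref{prop:find} and Theorem~\ref{thm:smooth} give a smooth family of tori $X\to B$. Here $B$ is a homotopy nilmanifold of smaller dimension with a K\"ahler tower, which is thin in case (ii).

In case (i), Theorem~\ref{thm:invariant} gives $\kappa(B)\ge0$. By induction $B$ is a complex nilmanifold, and by Theorem~\ref{thm:invariant} so is $X$. In case (ii), the assertions hold for $B$ by induction, and they pass to $X$ by Lemma~\ref{lemma:lift}.
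\end{proof}

\section{Consequences and applications}\label{sec:consequences}

\subsection{Large algebraic dimension and threefolds}

\begin{corollary}\label{cor:alg}
Let $X$ be a homotopy nilmanifold of dimension $n$. Assume that $a(X)\ge n-2$, or that $n=3$ and $X$ has a dominant meromorphic map onto a compact complex surface. Then $X$ is an iterated smooth family of complex tori with universal cover $\C^n$, and the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa(X)\ge0$;
\item $K_X$ is trivial;
\item $X$ is a complex nilmanifold.
\end{enumerate}
In particular, if $X$ is homotopy equivalent to a torus and $\kappa(X)\ge0$, then $X$ is a complex torus.
\end{corollary}

\begin{proof}
In the first case, the algebraic reduction gives a thin tower. In the second, the map onto the surface followed by the map onto a point gives one. Apply Theorem~\ref{thm:main}; the implication (c)$\Rightarrow$(b) is \cite[Theorem~2.7]{BDV09}.
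\end{proof}

The two Lie algebras of Theorem~\ref{thm:intro:none} are written in the notation of \cite{Sal01}, which lists the differentials $de^1,\dots,de^6$ of a basis of $\g^*$. They have no invariant complex structure \cite{Sal01}. We can now exclude fibred structures as well.

\begin{corollary}\label{cor:none}
Let $X$ be a compact complex threefold homotopy equivalent to a nilmanifold with Lie algebra $\g$. Assume that $X$ has a dominant meromorphic map onto a curve or a surface. Then $[\g,\g]$ is abelian or the centre of $\g$ has dimension at least two. In particular, Theorem~\ref{thm:intro:none} holds.
\end{corollary}

\begin{proof}
We may assume that $X$ is not a torus. The proof of Theorem~\ref{thm:main} then gives a family $X\to B$ as in Theorem~\ref{thm:smooth}, with $d\ge1$.

If $d\ge2$, then the abelian ideal $\vv$ has codimension at most two, so it contains $[\g,\g]$. Let $d=1$. By unipotence, $\Lambda$ has a basis $\lambda_1,\lambda_2$ such that each $\gamma\in\Gamma$ fixes $\lambda_1$ and sends $\lambda_2$ to $\lambda_2+k_\gamma\lambda_1$. The ratio $\tau$ of the sections $\lambda_2$ and $\lambda_1$ of $\EE$ is holomorphic on $\wt B$, and $\operatorname{Im}\tau$ descends to $B$. So $\tau$ is constant, all $k_\gamma$ vanish, and $\vv$ is central.

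For both algebras of Theorem~\ref{thm:intro:none}, the centre is spanned by $e_6$, while $e_3,e_4\in[\g,\g]$ do not commute.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}
Let $\mathcal Z\to\PP^1$ be the twistor family of a flat real four-torus $T^4$. It is a differentiably trivial smooth family of complex tori with $\EE=\OO(1)^{\oplus2}$ \cite{Bla53,Som75}. Fix an elliptic curve $C$ and a non-constant map $\phi\colon C\to\PP^1$.

\begin{example}
The condition $\kappa(X)\ge0$ cannot be replaced by the vanishing of the real Chern classes. Let $B\to C$ be a primary Kodaira surface, and let $X=B\times_{\PP^1}\mathcal Z$. This fourfold has a thin tower and is diffeomorphic to the nilmanifold $B\times T^4$. Its real Chern classes vanish, because those of $B$ do and $H^2(C,\R)\to H^2(B,\R)$ is zero. However, $K_X$ is the pullback of $\OO(-2)$. So $\kappa(X)=-\infty$, and $X$ is not a complex nilmanifold.
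\end{example}

\begin{example}
The homotopy type cannot be replaced by the rational cohomology ring. We combine $\mathcal Z$ with a rational cohomology torus of Debarre, Jiang and Lahoz \cite{DJL17}. Let $C'\to C$ be the double cover defined by $\phi^*\OO(2)$ and a reduced divisor in $|\phi^*\OO(4)|$. Then $K_{C'}$ is the pullback of $\OO(2)$, so $C'\times_{\PP^1}\mathcal Z$ has trivial canonical bundle. Set
\[
X=\big((C'\times_{\PP^1}\mathcal Z)\times C\big)\big/(\Z/2),
\]
where $\Z/2$ acts on $C'$ by the covering involution and on the last factor by a translation of order two. The action is free, $K_X^2$ is trivial, and $a(X)\ge2$. Taking invariants shows that the rational cohomology ring of $X$ is that of $C\times T^4\times C$, a real torus. The surjection $X\to C$ induced by $C'\to C$ is not a submersion, so $X$ is not a complex torus.
\end{example}

\end{document}
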